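\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\DeclareMathOperator{\Ext}{Ext}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\KR}{K_{\mathrm{KR}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\renewcommand{\le}{\leqslant}
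\renewcommand{\ge}{\geqslant}

\title{A Kalton--Roberts theorem without injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46G10, 46M18; Secondary 28B05, 46B07, 46B42}
\keywords{Kalton--Roberts theorem, nearly additive set function, vector
measure, injective Banach space, twisted sum, Riesz product}

\begin{document}

\begin{abstract}
The Kalton--Roberts theorem on nearly additive set functions extends, one
coordinate at a time, to functions with values in an injective Banach space.
We prove that injectivity is not necessary, even in its local form: the theorem
holds in a dual Banach lattice which is not an \(\cL_\infty\)-space.  The
predual \(E\) has an unconditional basis and is not an \(\cL_1\)-space, yet
\(\Ext(E,X)=0\) for every \(L_1\)-space \(X\), commutative or not.  In
particular, \(\ell_1\) has an uncomplemented subspace from which every operator
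into an \(L_1\)-space extends.  The construction uses a scale of norms on a
rapidly branching tree.  A martingale decomposition and a Riesz product show
that the error of linear approximation halves at each step of the scale.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\cF\) be an algebra of sets and let \(Y\) be a real Banach space.  We say
that \(f\colon\cF\to Y\) is \(\Delta\)-additive when \(f(\varnothing)=0\) and
\[
 \|f(A)+f(B)-f(A\cup B)\|\le\Delta
 \qquad(A,B\in\cF,\ A\cap B=\varnothing).
\]
Write \(\kappa(Y)\) for the infimum of the numbers \(C\) such that, on every
set algebra, each such function is at uniform distance at most \(C\Delta\) from
a finitely additive \(Y\)-valued measure.  The Kalton--Roberts theorem says
that \(\KR=\kappa(\RR)\) is finite.  Our subject is the class of spaces \(Y\)
for which the theorem remains true.

The original estimate \(\KR\le89/2\) \cite{KaltonRoberts} was lowered to
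\(38.8\) by Bondarenko, Prymak and Radchenko \cite{BPR}, and recently to
\(18.70835\) by Ho and Kania \cite{HoKania}.  Applying the scalar theorem to
each coordinate gives \(\kappa(\ell_\infty(\Gamma))=\KR\), so
\(\kappa(Y)<\infty\) whenever \(Y\) is injective.  The condition
\(\kappa(Y)<\infty\) was studied systematically by Kochanek \cite{Kochanek},
who named it the SVM (stability of vector measures) property.  It fails for
\(\ell_p\), \(1\le p<\infty\), and he showed that for \(Y\) complemented in its
bidual it is equivalent to \(\Ext(Y^*,\ell_1)=0\).  Here \(\Ext(E,X)=0\) means
that every exact sequence \(0\to X\to Z\to E\to0\) of Banach spaces splits; see
\cite{CabelloCastillo}.  Lindenstrauss's lifting principle
\cite{Lindenstrauss,KaltonPelczynski} gives \(\Ext(E,\ell_1)=0\) for every
\(\cL_1\)-space \(E\), whereas \(\Ext(\ell_2,\ell_1)\) and \(\Ext(c_0,\ell_1)\)
do not vanish \cite{CCKY}.

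Recall that an \(\cL_p\)-space is one in which every finite-dimensional
subspace lies in a uniformly isomorphic copy of some \(\ell_p^n\).  Injective
spaces are \(\cL_\infty\)-spaces.  To our knowledge, every space previously
known to have the SVM property is an \(\cL_\infty\)-space, and every space
known to satisfy \(\Ext(E,\ell_1)=0\) is an \(\cL_1\)-space.  The basic
question is whether this is forced.  We show that it is not.

\begin{theoremA}
There is a Banach space \(E\) with a \(1\)-unconditional basis such that
\(Y=E^*\) is not an \(\cL_\infty\)-space and has the following property.  For
every set algebra \(\cF\) and every \(\Delta\)-additive function
\(f\colon\cF\to Y\), some finitely additive \(\mu\colon\cF\to Y\) satisfies
\[
        \sup_{A\in\cF}\|f(A)-\mu(A)\|\le14005\,\KR\,\Delta .
\]
Moreover, there are finite-dimensional spaces with \(\kappa\le14005\,\KR\) and
arbitrarily large projection constants.
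\end{theoremA}

The proof also applies to operator algebras.  By a non-commutative
\(L_1\)-space we mean the hermitian part of the predual of a von Neumann
algebra.  Every real space \(L_1(\mu)\) is of this form.

\begin{theoremB}
The space \(E\) of Theorem~A is not an \(\cL_1\)-space, and it has the
following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\Ext(E,X)=0\) for every non-commutative \(L_1\)-space \(X\).
\item The kernel of a quotient map from \(\ell_1\) onto \(E\) is
uncomplemented, but every operator from it into a non-commutative
\(L_1\)-space extends to \(\ell_1\).
\item \(E^*\) is complemented in every Banach space \(Z\supseteq E^*\) such
that \(Z/E^*\) is isomorphic to a \(C(K)\)-space or, more generally, to the
self-adjoint part of a \(C^*\)-algebra.
\end{enumerate}
\end{theoremB}

The space is built from norms \(N_0\le N_1\le\dots\le N_J\) on the functions on
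the leaves of a finite tree.  The first is the \(\ell_1\)-norm, and the unit
ball of \(N_j\) is generated by vectors which are spread over \(2^j\)
consecutive levels.  Cutting such a vector at the middle level leaves pieces
spread over the lower half of these levels.  Collapsing every piece to a point
leaves a vector spread over the upper half.  Both operations are therefore
controlled by \(N_{j-1}\).  Together they halve the error of linear
approximation on passing from \(N_{j-1}\) to \(N_j\), and this allows us to
give \(N_j\) the weight \(2^{-j}\).

As in \cite{HoKania}, we start from a dual functional which obstructs
approximation and, as in \cite{KaltonRoberts}, we finish by splitting and
recombining.  The place of the expanders is taken by an imaginary Riesz
product, a device of Salem and Zygmund \cite{SalemZygmund}.  The idea of letting
the permitted amount of splitting grow with the position of a vector comes from
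the spaces of Schreier and Tsirelson \cite{Tsirelson}.

\section{Finite reduction and zero-linear maps}

Throughout, \(\cM\) is a von Neumann algebra and \(X\) is the hermitian part of
its predual.  Thus \(X^*\) is the self-adjoint part of \(\cM\), and
\(|\langle x,\xi\rangle|\le\|x\|\|\xi\|\) for all \(x\in\cM\) and \(\xi\in X\).
Theorem~A needs only the case \(X=\ell_1^n\), in which products and
inequalities in \(\cM\) are coordinatewise.

Let \(N\) be a norm on a real vector space \(V\).  A map \(F\colon V\to X\) is
\(\delta\)-zero-linear for \(N\) if \(F(ty)=tF(y)\) for all \(t\in\RR\) and
\[
 \Bigl\|\sum_kF(y_k)\Bigr\|\le\delta\sum_kN(y_k)
 \qquad\text{for every finite family with }\sum_ky_k=0.
\]
Subtracting a linear map preserves this condition.  We call a
finite-dimensional normed space \(V\) \emph{\(C\)-stable} if, for every \(X\)
as above and every \(1\)-zero-linear \(F\colon V\to X\), there is a linear
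\(L\colon V\to X\) with \(\|F(y)-Ly\|\le C\|y\|\) for all \(y\).  The following
two standard arguments reduce our theorems to this property.

\begin{lemma}\label{lem:reduction}
Let \(V\) be \(C\)-stable.  Every \(\Delta\)-additive function
\(f\colon\cF\to V^*\) is uniformly within \((2C+1)\KR\Delta\) of a finitely
additive measure.
\end{lemma}

\begin{proof}
We may take \(\Delta=1\).  Assume first that \(\cF\) is finite with \(n\)
atoms, and identify the signed measures on \(\cF\) with \(\ell_1^n\), so that
\[
        \max_A|\xi(A)|\le\|\xi\|_1\le2\max_A|\xi(A)|.
\]
For \(y\in V\), the function \(A\mapsto f(A)(y)\) is \(\|y\|\)-additive.  The
scalar theorem gives \(F(y)\in\ell_1^n\) with
\(|f(A)(y)-F(y)(A)|\le\KR\|y\|\) for all \(A\).  We make one such choice on
each line through the origin and extend it homogeneously.  If \(\sum y_k=0\),
then \(|\sum F(y_k)(A)|\le\KR\sum\|y_k\|\), so \(F\) is
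\(2\KR\)-zero-linear.  Choose a linear \(L\) with
\(\|F(y)-Ly\|_1\le2C\KR\|y\|\).  The formula \(\mu(A)(y)=(Ly)(A)\) defines the
required measure.

For general \(\cF\), do this on every finite subalgebra.  The values obtained
at \(A\) lie in a fixed compact ball about \(f(A)\).  We may therefore pass to
the limit along an ultrafilter refining the order filter on the finite
subalgebras.
\end{proof}

\begin{lemma}\label{lem:lifting}
Let \(E\) be an \(\ell_1\)-sum of \(C\)-stable spaces, and let \(X_0\subseteq Z\)
be Banach spaces with \(X_0\) isomorphic to a non-commutative \(L_1\)-space.
Then every operator \(T\colon E\to Z/X_0\) lifts to an operator into \(Z\).
\end{lemma}

\begin{proof}
On a summand \(V\), choose a linear lifting \(S\) of \(T\) and a homogeneous
lifting \(B\) with \(\|B(y)\|\le2\|T\|\|y\|\).  Then \(B-S\colon V\to X_0\) is
\(2\|T\|\)-zero-linear.  Hence there is a linear \(L\colon V\to X_0\) with
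\(\|B(y)-Sy-Ly\|\le C'\|y\|\), where \(C'\) does not depend on \(V\).  The
liftings \(S+L\) are uniformly bounded, so they define an operator on \(E\).
\end{proof}

\section{Riesz products and recombination}

From now on,
\[
        \eps=\frac1{1000}.
\]
For self-adjoint \(z_k\in\cM\) and numbers \(t_k\ge0\), we have
\begin{equation}\label{eq:CS}
 \Bigl(\sum_kt_kz_k\Bigr)^2\le\Bigl(\sum_kt_k\Bigr)\sum_kt_kz_k^2,
\end{equation}
the difference being \(\sum_{k<l}t_kt_l(z_k-z_l)^2\).  We also need a variant
of the non-commutative union bound from quantum information theory; compare
\cite{Sen}.

\begin{lemma}\label{lem:product}
If \(b_1,\dots,b_n\in\cM\) and \(0\le b_k\le1\), then
\[
        \|1-(1-b_1)\cdots(1-b_n)\|\le\Bigl\|\sum_kb_k\Bigr\|^{1/2}.
\]
\end{lemma}

\begin{proof}
Put \(\Pi_k=(1-b_1)\cdots(1-b_{k-1})\).  Since \(b_k\le1-(1-b_k)^2\), we have
\(\Pi_kb_k\Pi_k^*\le\Pi_k\Pi_k^*-\Pi_{k+1}\Pi_{k+1}^*\), and so
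\(\sum_k\Pi_kb_k\Pi_k^*\le1\).  Now
\(1-\Pi_{n+1}=\sum_k(\Pi_kb_k^{1/2})b_k^{1/2}\) is the product of a row of norm
at most one and a column of norm \(\|\sum_kb_k\|^{1/2}\).
\end{proof}

Let \(\Omega\) be a finite set, let \((e_i)\) be the unit vectors of
\(\RR^\Omega\), and let \(N\) be a norm on \(\RR^\Omega\).  We consider maps
\(G\colon\RR^\Omega\to X\) such that
\begin{equation}\label{eq:G}
 G\text{ is \(\eps\)-zero-linear for }N,
 \qquad \|G(y)\|\le N(y)\quad(y\in\RR^\Omega).
\end{equation}
The next lemma says that \(G\) nearly respects an approximate linear relation
whose coefficients have a small square function.

\begin{lemma}\label{lem:recombination}
Let \(G\) satisfy \eqref{eq:G}.  Fix pairwise disjoint subsets \(C\) of
\(\Omega\), called cells, and numbers \(g_C>0\).  Let
\((P_\alpha,z_\alpha)_{\alpha\in I}\) be a finite family in which
\(P_\alpha\ge0\) is a non-zero vector supported in a cell \(C(\alpha)\), and
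\(z_\alpha\in\cM\) is a self-adjoint contraction.  Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(N(q)\le\|q\|_1+\eps\) whenever \(q\ge0\) vanishes outside the cells
and \(\|q\one_C\|_1\le g_C\) for all \(C\);
\item \(\sum_\alpha\|P_\alpha\|_1\le2\), \(\sum_\alpha N(P_\alpha)\le4\), and
\(3\sum_{C(\alpha)=C}\|P_\alpha\|_1\le g_C\) for all \(C\);
\item \(\sum_\alpha g_{C(\alpha)}^{-1}\|P_\alpha\|_1z_\alpha^2\le\eps^3\).
\end{enumerate}
Then
\[
 \Bigl|\sum_\alpha\langle z_\alpha,G(P_\alpha)\rangle\Bigr|\le\beta+30\eps,
 \qquad\text{where}\quad
 \beta=\sum_{i\in\Omega}\Bigl\|\sum_\alpha P_\alpha(i)z_\alpha\Bigr\|.
\]
\end{lemma}

\begin{proof}
We first make the relation exact.  Put \(P=\sum_\alpha P_\alpha\),
\[
 \beta_i=\sum_\alpha P_\alpha(i)z_\alpha,
 \qquad \tau_i=\|\beta_i\|+\eps P(i)\le2P(i).
\]
For each \(i\) with \(P(i)>0\), adjoin a new index carrying the pair
\((\tau_ie_i,-\beta_i/\tau_i)\).  The indices in \(I\) will be called old.  By
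\eqref{eq:CS},
\(\beta_i^2/\tau_i\le\eps^{-1}\sum_{\alpha\in I}P_\alpha(i)z_\alpha^2\).  Thus
the enlarged family has total mass at most \(g_C\) in each cell \(C\), and
satisfies
\begin{equation}\label{eq:exact}
 \sum_\alpha P_\alpha(i)z_\alpha=0\quad(i\in\Omega),
 \qquad
 \sum_\alpha g_{C(\alpha)}^{-1}\|P_\alpha\|_1z_\alpha^2
 \le\eps^3+\eps^2\le2\eps^2.
\end{equation}

Independently for each cell \(C\), select a pair \((\alpha,i)\) with
\(C(\alpha)=C\) with probability \(P_\alpha(i)/g_C\), and set
\[
 z_C=z_\alpha,\qquad R_C=g_C\frac{P_\alpha}{\|P_\alpha\|_1},
 \qquad Q_C=g_Ce_i.
\]
With the remaining probability select nothing, and set all three equal to zero.
Put \(Q=\sum_CQ_C\).  Let \(\EE'\) denote conditional expectation given the
selected indices \(\alpha\); then \(\EE'Q=\sum_CR_C\).

Order the cells, write \(\iota=\sqrt{-1}\), and define
\[
 \Theta_\pm=\prod_C(1-z_C^2\pm\iota z_C),
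 \qquad \Theta=\frac{\Theta_+-\Theta_-}{2\iota}.
\]
As \((1-t^2)^2+t^2\le1\) on \([-1,1]\), every factor is a contraction, and
\(\|\Theta\|\le1\).  By \eqref{eq:exact}, \(\EE(z_C\mid Q_C)=0\).  Independence
now gives \(\EE(\Theta_+\mid Q)=\EE(\Theta_-\mid Q)\).  Since \(\Theta\)
depends only on the indices, it follows that
\begin{equation}\label{eq:orthogonal}
 \EE\langle\Theta,\EE'G(Q)\rangle=\EE\langle\Theta,G(Q)\rangle=0.
\end{equation}

Put \(b_C=\EE z_C^2\), so that \(\sum_Cb_C\le2\eps^2\).  Given that \(\alpha\)
is selected, the expectation of \(\Theta\) is
\[
 z_\alpha'=\Bigl(\prod_{C<C(\alpha)}(1-b_C)\Bigr)z_\alpha
           \Bigl(\prod_{C>C(\alpha)}(1-b_C)\Bigr).
\]
Lemma~\ref{lem:product} yields \(\|z_\alpha'-z_\alpha\|\le2\sqrt2\,\eps\le3\eps\).
Write \(\sum_{\mathrm{old}}\) for a sum over the cells in which an old index is
selected.  By homogeneity,
\begin{equation}\label{eq:first-order}
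 \EE\Bigl\langle\Theta,\sum_{\mathrm{old}}G(R_C)\Bigr\rangle
 =\sum_{\alpha\in I}\langle z_\alpha',G(P_\alpha)\rangle.
\end{equation}

Let \(R'\) be the sum of the \(R_C\) over the other cells.  Applying
\eqref{eq:G} to the relation \(\sum_{\mathrm{old}}R_C+R'-\EE'Q=0\), we obtain
\[
 \Bigl\|\sum_{\mathrm{old}}G(R_C)-\EE'G(Q)\Bigr\|
 \le N(R')+\eps\Bigl(\sum_{\mathrm{old}}N(R_C)+N(R')+\EE'N(Q)\Bigr).
\]
We have \(\sum_i\tau_i\le\beta+2\eps\) and \(\beta\le2\).  Hence (i) and (ii)
give
\[
 \EE\sum_{\mathrm{old}}N(R_C)\le4,\qquad
 \EE N(R')\le\beta+3\eps\le3,\qquad \EE N(Q)\le5.
\]
In view of \eqref{eq:orthogonal}, the quantity \eqref{eq:first-order} has
modulus at most \(\beta+15\eps\).  Replacing \(z_\alpha'\) by \(z_\alpha\)
changes it by at most \(12\eps\).
\end{proof}

\section{Norms on rapidly branching trees}

Fix an integer \(J\ge1\) and put \(H=2^J\).  For \(n\ge0\), define the integers
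\begin{equation}\label{eq:growth}
 D(n)=H\prod_{i=1}^n\Bigl(1+\frac{2^i}{\eps}\Bigr),
 \qquad
 s(n)=\frac H{\eps^2}\Bigl(1+\frac{D(n)}{\eps}\Bigr)^{D(n)}.
\end{equation}
Both sequences increase, \(s(n)\ge D(n)\), and \(s(n)\ge2^nH/\eps^2\).

We use an ordered rooted tree whose leaves all have depth \(H\).  For a node
\(v\), let \(n(v)\) be the number of leaves strictly to its left, and put
\(s_v=s(n(v))\).  Each internal node \(v\) is required to have exactly
\(s_v^{4(J+1)}\) children.  This determines a finite tree, because \(n(v)\) is
already known when \(v\) is reached in depth-first order.  Number the leaves
\(1,2,\dots\) from left to right, let \(\Omega\) be the set of leaves, and
identify each node with the interval of leaves below it.  At most \(H\)
internal nodes share a value of \(n(v)\), so
\begin{equation}\label{eq:s}
 s_v\ge\frac H{\eps^2},
 \qquad
 \sum_{v\text{ internal}}s_v^{-2}\le\eps^3.
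\end{equation}

For \(w\subseteq v\), let \(m_v(w)\) be the probability of reaching \(w\) from
\(v\) by repeatedly moving to a uniformly chosen child.  For \(0\le j\le J\),
let \(\cV_j\) consist of the internal nodes whose depth is divisible by
\(2^j\).  Given \(v\in\cV_j\), put
\[
        k_{v,j}=s_v^{4(J+1-j)},
\]
and let \(B_{v,j}\) be the polytope of all \(y\in\RR^\Omega\) supported in
\(v\) such that \(\|y\|_1\le1\) and
\begin{equation}\label{eq:caps}
 \|y\one_w\|_1\le k_{v,j}\,m_v(w)
 \qquad\text{for every node \(w\) lying \(2^j\) levels below }v.
\end{equation}
By summation, \eqref{eq:caps} then holds at the intermediate levels as well.
Let \(N_j\) be the norm whose unit ball is the convex hull of
\(\bigcup_{v\in\cV_j}B_{v,j}\).  We have \(N_j\ge\|\cdot\|_1\), with equality
for \(j=0\).  Finally, let \(E_J\) be \(\RR^\Omega\) with the norm
\begin{equation}\label{eq:norm}
 \|y\|=\min\Bigl\{\sum_{j=0}^J2^{-j}N_j(y_j):y=\sum_{j=0}^Jy_j\Bigr\}.
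\end{equation}

\begin{lemma}\label{lem:basis}
The unit vectors form a normalised \(1\)-unconditional basis of \(E_J\), and
some \(y\in E_J\) satisfies \(\|y\|_1=1\) and \(\|y\|\le2^{-J}\).
\end{lemma}

\begin{proof}
Every \(B_{v,j}\) is invariant under changes of signs.  Applying
\eqref{eq:caps} to the children of \(v\) gives
\(\|y\|_\infty\le s_v^{-4j}\le2^{-j}\) for \(y\in B_{v,j}\).  Therefore
\(\|\cdot\|_\infty\le\|\cdot\|\le\|\cdot\|_1\).  For the last assertion take
\(y(i)=m_v(i)\), where \(v\) is the root; this vector lies in \(B_{v,J}\).
\end{proof}

Until the end of Section~5, fix \(1\le j\le J\) and write
\[
        N=N_{j-1},\qquad\cV=\cV_j,\qquad\cU=\cV_{j-1}\setminus\cV_j.
\]
Each \(u\in\cU\) lies \(2^{j-1}\) levels below a unique node \(\hat u\in\cV\);
put \(m(u)=m_{\hat u}(u)\).  For \(v\in\cV\), the nodes \(u\) with \(\hat u=v\)
partition \(v\), and their weights \(m(u)\) sum to one.

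\begin{lemma}\label{lem:halves}
We have \(N\le N_j\).  Moreover, the following hold for \(v\in\cV\) and
\(\lambda\ge0\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(y\in B_{v,j}\) and \(\hat u=v\), then
\(\|y\one_u\|_1\le k_{v,j}m(u)\le s_v^{-4}\).
\item If \(q\) is supported in \(v\) and
\(\|q\one_u\|_1\le\lambda k_{v,j}m(u)\) whenever \(\hat u=v\), then
\[
        N(q)\le\|q\|_1+\lambda s_v^{-4}.
\]
\item If \(y\in B_{v,j}\), \(\hat u=v\), and \(0\le q\le\lambda y\one_u\), then
\[
        N(q)\le\|q\|_1+\lambda m(u)s_u^{-4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:caps} and \(m(u)\le s_v^{-4(J+1)}\).  Since
\(k_{v,j-1}=s_v^4k_{v,j}\), the vector in (ii) belongs to
\(\max\{\|q\|_1,\lambda s_v^{-4}\}B_{v,j-1}\).  In particular,
\(B_{v,j}\subseteq B_{v,j-1}\), which gives \(N\le N_j\).

For (iii), note that \(s_u\ge s_v\), so \(k_{u,j-1}\ge s_u^4k_{v,j}\).  A node
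\(w\) lying \(2^{j-1}\) levels below \(u\) lies \(2^j\) levels below \(v\).
Hence
\[
 \|q\one_w\|_1\le\lambda k_{v,j}m(u)m_u(w)
 \le\lambda m(u)s_u^{-4}\,k_{u,j-1}m_u(w),
\]
and \(q\) belongs to \(\max\{\|q\|_1,\lambda m(u)s_u^{-4}\}B_{u,j-1}\).
\end{proof}

\section{Halving the error}

In this section \(G\colon\RR^\Omega\to X\) satisfies \eqref{eq:G} with
\(N=N_{j-1}\).  We prove the main estimate in dual form first.

\begin{lemma}\label{lem:dual}
Let \((\bv,\by,\bx)\) be a random triple on a finite probability space, where
\(\bv\in\cV\), \(0\le\by\in B_{\bv,j}\), and \(\bx\in\cM\) is a self-adjoint
contraction.  Then
\[
 \EE\langle\bx,G(\by)\rangle\le3\eta+100\eps,
 \qquad\text{where}\quad
 \eta=\sum_{i\in\Omega}\|\EE\,\by(i)\bx\|.
\]
\end{lemma}

\begin{proof}
We discard sample points of probability zero.  Put \(p_v=\PP(\bv=v)\) and
\(\pi_u=p_{\hat u}m(u)\), so that \(\sum_{u\in\cU}\pi_u=1\).

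\medskip
\noindent\emph{First step: trimming.}
Obtain \(y^0\) by rounding each \(\by(i)\) down to a multiple of
\(\eps2^{-i}\).  For \(u\in\cU\), set
\[
 y_u^0=\one_{\{\bv=\hat u\}}\,y^0\one_u,\qquad
 \rho_u^0=\EE y_u^0,\qquad \rho^0=\sum_u\rho_u^0=\EE y^0.
\]
Since \(B_{\hat u,j}\) is convex, Lemma~\ref{lem:halves}(iii) gives
\begin{equation}\label{eq:split}
 N(q)\le\|q\|_1+\lambda\pi_us_u^{-4}
 \qquad\text{whenever }0\le q\le\lambda\rho_u^0.
\end{equation}

Let \(\rho^0(i)>0\).  Call \(u\in\cU\) \emph{heavy} at \(i\) if
\(\rho_u^0(i)\ge\eps\rho^0(i)/H\).  The nodes of \(\cU\) containing \(i\) form
a chain with at most \(H\) members, so one of them is heavy.  Let \(u^-(i)\) be
the heavy node nearest the root, and \(u^+(i)\) the heavy node farthest from
it.  Our cells will be the non-empty sets among
\[
        C_u=\{i:u^-(i)=u\}\subseteq u\qquad(u\in\cU).
\]

We make two deletions from \(y^0=\sum_uy_u^0\).  First, delete from \(y_u^0\)
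every coordinate at which \(u\) is not heavy.  This removes expected mass at
most \(\eps\).  Secondly, whenever \(v\in\cV\), \(u\in\cU\), \(v\subset u\),
and \(\|\rho^0\one_{C_u}\|_1<p_v/s_v\), delete the coordinates in \(C_u\) on
the event \(\{\bv=v\}\).  This removes expected mass at most
\(\sum_vHp_v/s_v\le\eps\).  Call the resulting random vector \(y\), and put
\[
        y_u=\one_{\{\bv=\hat u\}}\,y\one_u,\qquad\rho=\EE y.
\]
The deletions have the following effect.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(y_u(i)\) is not identically zero, then
\(u^+(i)\subseteq u\subseteq u^-(i)\).
\item If \(u,w\in\cU\) and \(y_w\one_{C_u}\) is not identically zero, then
either \(w=u\), or else \(\hat w\subset u\) and
\(p_{\hat w}\le s_{\hat w}\|\rho^0\one_{C_u}\|_1\).
\end{enumerate}

We have \(0\le y\le\by\) and \(\EE\|\by-y\|_1\le3\eps\).  By
Lemma~\ref{lem:halves}(i) and (ii), \(\EE N(\by-y)\le4\eps\).  Each of \(\by\),
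\(y\) and \(\by-y\) has \(N\)-norm at most one.  Consequently,
\begin{equation}\label{eq:trim}
 \EE\|G(\by)-G(y)\|\le7\eps,
 \qquad
 \sum_i\|\EE\,y(i)\bx\|\le\eta+3\eps.
\end{equation}

\medskip
\noindent\emph{Second step: a martingale.}
For \(u\in\cU\), let \(\cA_u\) be the partition of the event \(\{\bv=\hat u\}\)
according to the values of \(y(1),\dots,y(n(u))\).  Because of the rounding, it
has at most \(D(n(u))/H\) atoms.  Let \(x_u^-\) be the conditional expectation
of \(\bx\) with respect to \(\cA_u\).  Define \(x_u^+\) in the same way, using
also the coordinates of \(y\) in \(u\).  Both are taken to be zero off
\(\{\bv=\hat u\}\).  Put \(d_u=x_u^+-x_u^-\).  For fixed \(v\), the \(d_u\)
with \(\hat u=v\), listed from left to right, are martingale differences.  By
orthogonality,
\begin{equation}\label{eq:martingale}
 \|d_u\|\le2,\qquad
 \sum_{\hat u=v}\EE d_u^2\le\EE\one_{\{\bv=v\}}\bx^2\le p_v.
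\end{equation}

By (a), the support of \(y_u\) is covered by at most \(H\) cells.  Hence
Lemma~\ref{lem:halves}(iii) gives, at every sample point,
\begin{equation}\label{eq:pieces}
        \sum_uN(y_u)\le\sum_{u,C}N(y_u\one_C)\le2.
\end{equation}
Replacing \(G(y)\) by \(\sum_uG(y_u)\) therefore costs at most \(3\eps\).  As
\(y_u\) is constant on the atoms defining \(x_u^+\), we have
\[
 \EE\langle\bx,G(y_u)\rangle
 =\EE\langle d_u,G(y_u)\rangle+\EE\langle x_u^-,G(y_u)\rangle.
\]
In the first term on the right, replace \(G(y_u)\) by \(\sum_CG(y_u\one_C)\).
Summed over \(u\), this costs at most \(8\eps\).  Thus
\begin{equation}\label{eq:two-sums}
        \EE\langle\bx,G(y)\rangle\le S_1+S_2+11\eps,
\end{equation}
where
\[
 S_1=\sum_{u,C}\EE\langle d_u,G(y_u\one_C)\rangle,
 \qquad
 S_2=\sum_u\EE\langle x_u^-,G(y_u)\rangle.
\]

\medskip
\noindent\emph{Third step: the predictable part.}
Let \(a\) range over the disjoint union of the partitions \(\cA_u\).  For
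\(a\in\cA_u\), write \(u(a)=u\), let \(x_a\) be the value of \(x_u^-\) on
\(a\), and put \(\sigma_a=\EE\one_ay_u\).  Then \(\sum_a\sigma_a=\rho\).

Suppose that \(\rho(i)>0\), and let \(w=u^+(i)\).  By (a), \(\sigma_a(i)=0\)
unless \(u(a)\supseteq w\).  For these atoms \(n(u(a))\le n(w)\), so there are
at most \(D(n(w))\) of them.  Let \(\nu_i(a)\) be \(\sigma_a(i)/\rho(i)\)
rounded down to a multiple of \(\eps/D(n(w))\).  Then
\begin{equation}\label{eq:profile}
        1-\eps\le\sum_a\nu_i(a)\le1.
\end{equation}
Partition the support of \(\rho\) into classes \(t\) according to the triple
\((u^+(i),u^-(i),\nu_i)\).  Write \(\nu_t\) for the common value of \(\nu_i\)
on \(t\), and put \(\rho_t=\rho\one_t\).  Each class lies in one cell.  By
\eqref{eq:growth}, at most \(s_w\) classes have \(u^+=w\).  Each of them
satisfies \(\rho_t\le(H/\eps)\rho_w^0\le s_w\rho_w^0\), because \(w\) is heavy
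at its points.  So \eqref{eq:split} gives
\begin{equation}\label{eq:classes}
 \sum_t\bigl(N(\rho_t)-\|\rho_t\|_1\bigr)\le\sum_w\pi_ws_w^{-2}\le\eps.
\end{equation}

The remainders \(r_a=\sigma_a-\sum_t\nu_t(a)\rho_t\) satisfy
\(0\le r_a\le\rho_{u(a)}^0\) and \(\sum_a\|r_a\|_1\le\eps\).  Since
\(|\cA_u|\le s_u\), another use of \eqref{eq:split} gives
\(\sum_aN(r_a)\le2\eps\).  Apply \eqref{eq:G} to each of the relations
\[
        \EE\one_ay_{u(a)}-\sum_t\nu_t(a)\rho_t-r_a=0.
\]
By \eqref{eq:pieces}, \eqref{eq:profile} and \eqref{eq:classes},
\[
 \sum_a\Bigl\|\EE\one_aG(y_{u(a)})-\sum_t\nu_t(a)G(\rho_t)\Bigr\|
 \le2\eps+\eps(2+2+1)=7\eps.
\]
Pairing with the \(x_a\), we obtain
\begin{equation}\label{eq:S2}
 S_2\le\sum_t\langle c_t,G(\rho_t)\rangle+7\eps,
 \qquad c_t=\sum_a\nu_t(a)x_a,\quad\|c_t\|\le1.
\end{equation}

We next express \(c_t\) through the martingale differences.  Put
\[
 h_i=\sum_u\EE\,y_u(i)d_u,\qquad
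 \bar d_t=\frac1{\|\rho_t\|_1}\sum_{i\in t}h_i,\qquad
 \eta_1=\eta+4\eps.
\]
The element \(\bar d_t\) is an average of values of the \(d_u\), so
\(\|\bar d_t\|\le2\).  Since \(\EE\,y(i)\bx=h_i+\sum_a\sigma_a(i)x_a\), it
follows from \eqref{eq:trim} and \eqref{eq:profile} that
\(\sum_t\sum_{i\in t}\|h_i+\rho(i)c_t\|\le\eta_1\).  The triangle inequality
then gives
\begin{equation}\label{eq:boundary}
 \sum_t\|\rho_t\|_1\|c_t+\bar d_t\|\le\eta_1,
 \qquad
 \sum_t\sum_{i\in t}\|h_i-\rho(i)\bar d_t\|\le2\eta_1.
\end{equation}
Together with \eqref{eq:classes}, the first inequality yields
\(\sum_tN(\rho_t)\|c_t+\bar d_t\|\le\eta_1+3\eps\).  Hence \eqref{eq:S2}
implies
\begin{equation}\label{eq:S2-final}
 S_2\le-\sum_t\langle\bar d_t,G(\rho_t)\rangle+\eta_1+10\eps.
\end{equation}

\medskip
\noindent\emph{Fourth step: recombination.}
We apply Lemma~\ref{lem:recombination} to the pairs
\[
 \bigl(\PP(\omega)\,y_u(\omega)\one_C,\ \tfrac12d_u(\omega)\bigr)
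 \qquad\text{and}\qquad
 \bigl(\rho_t,\ -\tfrac12\bar d_t\bigr),
\]
where \(\omega\) runs through the sample points and zero vectors are omitted.
To the cell \(C_u\), with \(v=\hat u\), assign the positive number
\[
        g_u=s_v^2\,p_v\,k_{v,j}\,m(u).
\]

If \(q\) is as in condition (i), write it as the sum over \(v\in\cV\) of the
vectors \(\sum_{\hat u=v}q\one_{C_u}\).  Lemma~\ref{lem:halves}(ii), with
\(\lambda=s_v^2p_v\), gives
\(N(q)\le\|q\|_1+\sum_vp_vs_v^{-2}\le\|q\|_1+\eps\).

As \(u\) is heavy at every point of \(C_u\), Lemma~\ref{lem:halves}(i) gives
\begin{equation}\label{eq:cell-mass}
 \|\rho^0\one_{C_u}\|_1\le\frac H\eps\|\rho_u^0\|_1
 \le\frac H\eps\,p_vk_{v,j}m(u)\le\frac{g_u}6.
\end{equation}
The vectors in our family sum to \(2\rho\).  Condition (ii) therefore follows
from \eqref{eq:pieces}, \eqref{eq:classes} and \eqref{eq:cell-mass}.

By \eqref{eq:CS},
\(\|\rho_t\|_1\bar d_t^{\,2}\le\sum_w\EE\|y_w\one_t\|_1d_w^2\).  Hence the sum
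in condition (iii) is at most one half of
\begin{equation}\label{eq:variance}
        \sum_{C_u\ne\varnothing}\ \sum_{w\in\cU}
        g_u^{-1}\,\EE\|y_w\one_{C_u}\|_1d_w^2.
\end{equation}
Fix \(v\in\cV\) with \(p_v>0\), and consider the terms with \(\hat w=v\).  By
Lemma~\ref{lem:halves}(i) and \eqref{eq:martingale}, those with \(w=u\)
contribute at most
\[
        \frac1{s_v^2p_v}\sum_{\hat w=v}\EE d_w^2\le s_v^{-2}.
\]
By (b) and \eqref{eq:cell-mass}, any other non-zero term has \(u\supset v\) and
\(p_v\le s_vg_u\).  There are at most \(H\) such nodes \(u\), and each
contributes at most
\[
        \frac{s_v^{-4}}{g_u}\sum_{\hat w=v}\EE d_w^2
        \le\frac{s_v^{-4}p_v}{g_u}\le s_v^{-3}.
\]
Thus \eqref{eq:variance} is at most \(2\sum_vs_v^{-2}\), and \eqref{eq:s} gives
condition (iii).

Finally, \(\beta\le\eta_1\) by the second inequality in \eqref{eq:boundary}.
Lemma~\ref{lem:recombination} shows that
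\[
        S_1-\sum_t\langle\bar d_t,G(\rho_t)\rangle\le2\eta_1+60\eps.
\]
Combining this with \eqref{eq:trim}, \eqref{eq:two-sums} and
\eqref{eq:S2-final}, we arrive at
\[
        \EE\langle\bx,G(\by)\rangle\le3\eta_1+88\eps=3\eta+100\eps.
        \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:halving}
There is a linear map \(T\colon\RR^\Omega\to X\) such that
\[
 \|Ty\|\le3\|y\|_1,\qquad\|G(y)-Ty\|\le\tfrac12N_j(y)
 \qquad(y\in\RR^\Omega).
\]
\end{lemma}

\begin{proof}
Let \(y_1,\dots,y_n\) list the vertices of the polytopes
\(\{y\in B_{v,j}:y\ge0\}\), \(v\in\cV\).  Consider the convex set
\[
 \bigl\{(G(y_k)-Ty_k)_{k\le n}:T\text{ linear},\ \max_i\|Te_i\|\le3\bigr\}
 \subseteq\ell_\infty^n(X).
\]
Suppose that it misses the open ball of radius \(1/5\) about zero.  The
Hahn--Banach theorem then provides a probability vector \((\lambda_k)\) and
self-adjoint contractions \(x_k\) with
\(\sum_k\lambda_k\langle x_k,G(y_k)-Ty_k\rangle\ge1/5\) for every such \(T\).
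Taking the infimum over \(T\) gives
\[
 \sum_k\lambda_k\langle x_k,G(y_k)\rangle
 \ge\frac15+3\sum_i\Bigl\|\sum_k\lambda_ky_k(i)x_k\Bigr\|.
\]
This contradicts Lemma~\ref{lem:dual}, because \(100\eps=1/10\).  Hence some
\(T\) with \(\max_i\|Te_i\|\le3\) satisfies \(\|G(y_k)-Ty_k\|<1/5\) for all
\(k\).

If \(N_j(y)\le1\), then separating positive and negative parts gives
\(y=\sum_k\alpha_ky_k\) with \(\sum_k|\alpha_k|\le2\).  Since \(N\le N_j\), we
conclude that \(\|G(y)-Ty\|\le2/5+3\eps\le1/2\).
\end{proof}

\section{Proofs of Theorems A and B}

We first iterate Lemma~\ref{lem:halving}.

\begin{lemma}\label{lem:stable}
Every space \(E_J\) is \(7002\)-stable.
\end{lemma}

\begin{proof}
Let \(F\colon E_J\to X\) be \(1\)-zero-linear.  By \eqref{eq:norm}, it is
\(2^{-j}\)-zero-linear for \(N_j\).  We construct linear maps
\(L_0,\dots,L_J\) such that
\begin{equation}\label{eq:induction}
        \|F(y)-L_jy\|\le1000\cdot2^{-j}N_j(y).
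\end{equation}
Put \(L_0e_i=F(e_i)\); then \(\|F(y)-L_0y\|\le2\|y\|_1=2N_0(y)\).  Given
\(L_{j-1}\), the map \(G=2^{j-1}\eps(F-L_{j-1})\) satisfies \eqref{eq:G} with
\(N=N_{j-1}\).  Take \(T\) from Lemma~\ref{lem:halving}, and set
\(L_j=L_{j-1}+2000\cdot2^{-j}T\).  Then \eqref{eq:induction} holds, and
\[
        \|L_jy-L_{j-1}y\|\le6000\cdot2^{-j}\|y\|_1.
\]
Summing the later corrections and using \(\|\cdot\|_1\le N_j\), we find that
\[
        \|F(y)-L_Jy\|\le7000\cdot2^{-j}N_j(y)\qquad(0\le j\le J).
\]
If \(y=\sum_jy_j\) attains the minimum in \eqref{eq:norm}, then
\(\|F(y)-\sum_jF(y_j)\|\le2\|y\|\).  Therefore
\(\|F(y)-L_Jy\|\le7002\|y\|\).
\end{proof}

Now set
\[
 E=\Bigl(\bigoplus_{J\ge1}E_J\Bigr)_{\ell_1},
 \qquad
 Y=E^*=\Bigl(\bigoplus_{J\ge1}E_J^*\Bigr)_{\ell_\infty}.
\]

\begin{proof}[Proof of Theorem A]
By Lemmas~\ref{lem:reduction} and~\ref{lem:stable}, the asserted approximation
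holds in each \(E_J^*\) with constant \(14005\,\KR\).  It passes to \(Y\) by
treating the summands separately.

By Lemma~\ref{lem:basis}, the unit vectors form a normalised
\(1\)-unconditional basis of \(E\) which is not equivalent to the unit vector
basis of \(\ell_1\).  Lindenstrauss and Pe{\l}czy\'nski
\cite{LindenstraussPelczynski} proved that every normalised unconditional basis
of a complemented subspace of an \(\cL_1\)-space is equivalent to that basis.
Hence \(E\) is not isomorphic to a complemented subspace of an
\(\cL_1\)-space.  By a theorem of Lindenstrauss and Rosenthal
\cite{LindenstraussRosenthal}, a Banach space is an \(\cL_1\)-space if and only
if its dual is an \(\cL_\infty\)-space.  Thus \(Y\) is not an
\(\cL_\infty\)-space.  In particular, it is not injective, so the projection
constants of the spaces \(E_J^*\) are unbounded.
\end{proof}

\begin{proof}[Proof of Theorem B]
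We have just seen that \(E\) is not an \(\cL_1\)-space.  Part (i) follows from
Lemmas~\ref{lem:lifting} and~\ref{lem:stable}, applied to the identity of
\(E\).

For (ii), let \(W\) be the kernel.  If it were complemented, then \(E\) would
be isomorphic to a complemented subspace of \(\ell_1\), which we have excluded.
Given an operator \(T\colon W\to X\), form
\[
        Z=(X\oplus\ell_1)/\{(Tw,-w):w\in W\}.
\]
This space contains \(X\) isomorphically, with quotient \(E\).  By (i), there
is a projection of \(Z\) onto \(X\).  Its composition with the natural map
\(\ell_1\to Z\) extends \(T\).

For (iii), the annihilator \(Y^\perp=(Z/Y)^*\) is isomorphic to a
non-commutative \(L_1\)-space, and \(Z^*/Y^\perp=E^{**}\).
Lemma~\ref{lem:lifting} lifts the canonical embedding \(E\to E^{**}\) to an
operator \(S\colon E\to Z^*\).  The formula \((Pz)(y)=(Sy)(z)\) then defines a
bounded projection \(P\) of \(Z\) onto \(E^*\).
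\end{proof}

The space \(Y\) contains \(\ell_\infty\).  We do not know whether the
Kalton--Roberts theorem can hold in an infinite-dimensional reflexive space.

\end{document}
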